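\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts}

\newcommand{\R}{{\mathbf R}}
\newcommand{\dom}{\mathop{\rm dom}}
\newcommand{\p}{{\partial}}
\newcommand{\Hs}{{\mathcal H}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\begin{document}

\title{A change of variables for optimal transportation between unequal dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
McCann and Pass showed that optimal transportation from a density on $\R^m$ to a density on $\R^n$, with $m\ge n$, is equivalent to a nonlocal equation of Monge-Amp\`ere type. We give a short proof of their theorem for general twisted, non-degenerate $C^2$ surplus functions. In place of applying the co-area formula to the transport map, we solve the first-order condition for $n$ of the source coordinates and change variables in $\R^m$. The equivalence follows without differentiating the transport map, and without quoting any duality or existence theorem.
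\end{abstract}

\section{Introduction}

For probability densities $f$ and $g$ on the same space $\R^n$, Brenier's theorem \cite{Brenier91} identifies the optimal map for the quadratic cost with the gradient of a convex function. The conjugate function $v$ satisfies the Monge-Amp\`ere equation
\begin{equation}\label{MA}
f(Dv)\det D^2v=g \qquad \mbox{[$g$-a.e.]}
\end{equation}
\cite{McCann97}, and other costs lead to the equations studied by Ma, Trudinger and Wang \cite{MTW05}. When the source has more dimensions than the target, as in \cite{Pass12} \cite{CMP17}, each target point is served by a whole set of source points. McCann and Pass \cite{MP} found the equation which then replaces \eqref{MA}, and proved it equivalent to the transportation problem. Our aim is a simpler proof of their theorem.

The following data are fixed throughout. Let $m\ge n\ge1$, and let $X\subset\R^m$ and $Y\subset\R^n$ be open, with $Y$ bounded. The surplus $s$ is $C^2$ near $X\times\bar Y$, with $\|s\|_{C^2(X\times\bar Y)}<\infty$. It is {\em twisted}: $D_xs(x,\cdot)$ is injective on $\bar Y$ for each $x\in X$. It is also {\em non-degenerate}: the $n\times m$ matrix
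$$
B(x,y):=D^2_{xy}s(x,y)=\big(\p^2s/\p y_i\p x_j\big)
$$
has rank $n$ on $X\times\bar Y$. Given Borel probability densities $f$ on $X$ and $g$ on $Y$, the problems of Monge and Kantorovich are
\begin{eqnarray}
\label{Monge}
&&\sup_{F_\#f=g}\ \int_X s(x,F(x))f(x)\,dx,\\
\label{dual}
&&\inf_{u\oplus v\ge s}\ \int_X uf\,dx+\int_Y vg\,dy .
\end{eqnarray}
Here $F_\#f$ is the image of $f\,dx$ under a Borel map $F$, and the infimum runs over $(u,v)\in L^1(f)\oplus L^1(g)$ with $u(x)+v(y)\ge s(x,y)$ on $X\times Y$. Real-valued functions $u$ on $X$ and $v$ on $\bar Y$ are {\em $s$-conjugate} if
\begin{equation}\label{conj}
u(x)=v^s(x):=\sup_{y\in\bar Y}\,[s(x,y)-v(y)],\qquad
v(y)=\sup_{x\in X}\,[s(x,y)-u(x)].
\end{equation}
They are then bounded, since $s$ is. For such a pair we write
\begin{eqnarray*}
\Delta(x,y)&:=&u(x)+v(y)-s(x,y)\ \ge\ 0,\\
\p_{\tilde s}v(y)&:=&\{x\in X\mid \Delta(x,y)=0\},\\
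A(x,y)&:=&D^2v(y)-D^2_{yy}s(x,y),
\end{eqnarray*}
the last wherever $v$ has a second-order Taylor expansion. The main result of \cite{MP} says that the pair minimizes \eqref{dual} precisely when
\begin{equation}\label{PDE}
g(y)=\int_{\p_{\tilde s}v(y)}\frac{\det A}{\sqrt{\det BB^T}}\,f(x)\,d\Hs^{m-n}(x)
\qquad\mbox{for a.e. }y\in Y,
\end{equation}
where $\Hs^k$ is Hausdorff measure. It consists of Theorem 1 and Corollary 2 there, which are Theorem \ref{T:main} and Corollary \ref{C:main} of \S\ref{S:nonlocal} below. (Our numbering and comparisons refer to the 2018 arXiv text.)

To see where the simplification comes from, recall that $D_ys(x,y)=Dv(y)$ where $\Delta$ vanishes. Formally differentiating this condition gives
\begin{equation}\label{formal}
B\,dx=A\,dy .
\end{equation}
The proof in \cite{MP} solves \eqref{formal} for $dy$, so it works with the transport map $y=F(x)$ and the inverse of $A$. It approximates $u$ by $C^2$ functions off small sets, exhausts the source by pieces on which $F$ has Jacobian bounded below, and applies the co-area formula to a Lipschitz extension from each piece. It must then pass from the fibres $F^{-1}(y)$ to the larger sets $\p_{\tilde s}v(y)$, which is done by resetting $f$ to zero on a null set depending on $v$. This step is delicate, because the integrals in \eqref{PDE} are themselves taken over null sets.

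We solve \eqref{formal} for $n$ components of $dx$ instead. This requires only an invertible minor of $B$, which exists by hypothesis. The target point and the remaining $m-n$ source coordinates then parametrize {\em all} nearby solutions of the first-order condition, and one change of variables gives the integral in \eqref{PDE}; see Lemma \ref{L:count}. No second derivative of $u$ enters, the matrix $A$ may degenerate, and $f$ is never modified. The derivative of $F$ is needed only for those assertions of Theorem \ref{T:main} which mention it. In \S\ref{S:local}, which is not used for the main result, we recover the two statements of \cite{MP} linking \eqref{PDE} to its local variants.

The method has several antecedents. For $m=n$, McCann, Pass and Warren \cite{MPW12} derived the Jacobian equation by parametrizing the support of the optimal plan and using the area formula. Parametrizing from the lower dimensional side is the idea behind the normal bundle map of Brendle \cite{Brendle21}; see also Brendle and Eichmair \cite{BE23} and Han and Xu \cite{HanXu26}. Closest to our argument is that of Wang \cite{Wang24}, who obtained a formula like \eqref{PDE} in this way for the squared distance to a submanifold, integrating over a selected subset of each normal space. For a general surplus we replace the normal bundle by charts from the inverse function theorem. Lemma \ref{L:count} can also be read as a Kac-Rice formula for the critical points of the random function $s(x,\cdot)-v$; compare \cite{TLT16} for global maximizers, and \cite[Chapter 13]{BCSS98} for the smooth double fibration formula. None of these results is used below. The variation in the proof of Corollary \ref{C:main} is due to Gangbo \cite{Gangbo94} and Gangbo and McCann \cite{GangboMcCann95}.

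\section{The nonlocal equation as a change of variables}
\label{S:nonlocal}

We write $\dom Du$ and $\dom D^2u$ for the interior points at which $u$ has a Taylor expansion of first and of second order, and likewise for $v$. A function is {\em semiconvex} if adding a multiple of $|\cdot|^2$ makes it convex. Lipschitz and semiconvexity bounds are meant on convex subsets of $X$ and $Y$, with constants depending only on $\|s\|_{C^2}$; for their global form see Remark \ref{R:global}. As in \cite{MP}, $\dom DF$ is the set where $F$ is approximately differentiable. There we set $JF:=\sqrt{\det DF\,DF^T}$, and elsewhere we read $1/JF$ as zero.

\begin{theorem}[Potential maps and their image measures]\label{T:main}
Let $(u,v)$ be $s$-conjugate. Both functions are Lipschitz and semiconvex, with second-order Taylor expansions a.e. Exactly one map $F:\dom Du\longrightarrow\bar Y$ satisfies
\begin{equation}\label{FOC}
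D_xs(x,F(x))=Du(x),
\end{equation}
and it is differentiable a.e. Set $Y_+:=\dom D^2v$, $Y_-:=\bar Y\setminus Y_+$ and $X_\pm:=F^{-1}(Y_\pm)$. At each $x\in X_+\cap\dom DF$ the matrix $A(x,F(x))$ is positive definite, and
\begin{equation}\label{Jac}
JF(x)=\frac{\sqrt{\det BB^T}}{\det A}\,(x,F(x))>0 .
\end{equation}

Each Borel probability density $f$ on $X$ is a.e.\ the sum of the mutually singular parts $f_\pm:=f1_{X_\pm}$, whose images $F_\#f_\pm$ are carried by the disjoint sets $Y_\pm$. The measure $F_\#f_+$ has a Lebesgue density $g_+$, which vanishes on $Y_-$ and for a.e.\ $y\in Y_+$ satisfies
\begin{eqnarray}
\label{dens1}
g_+(y)&=&\int_{\p_{\tilde s}v(y)}\frac{\det A}{\sqrt{\det BB^T}}\,f(x)\,d\Hs^{m-n}(x)\\
\label{dens2}
&=&\int_{F^{-1}(y)}\frac{f_+(x)}{JF(x)}\,d\Hs^{m-n}(x).
\end{eqnarray}
\end{theorem}

The proof quotes two classical facts.

\medskip\noindent
{\em Alexandrov's theorem} \cite[Theorem 14.25]{Villani09}. If $v$ is locally semiconvex on an open set, then $\dom D^2v$ is a Borel set of full measure. At each of its points $y_0$,
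\begin{equation}\label{Alex}
p=Dv(y_0)+D^2v(y_0)(y-y_0)+o(|y-y_0|)\qquad\mbox{as }y\to y_0,
\end{equation}
uniformly over the subgradients $p$ of $v$ at $y$.

\medskip\noindent
{\em The area formula} \cite[3.1.8 and 3.2.5]{Federer69}. Let $E\subset\R^m$ be Borel, and let $T:E\longrightarrow\R^m$ be differentiable relative to $E$ at every point, with Borel derivative $DT$. For Borel $\phi\ge0$,
\begin{equation}\label{area}
\int_{\R^m}\sum_{e\in T^{-1}(x)}\phi(e)\,dx=\int_E\phi\,|\det DT|\,de .
\end{equation}
(This is the usual formula for Lipschitz maps, summed over countably many disjoint Borel pieces of $E$ on which $T$ is Lipschitz.)

\medskip
The theorem will follow from the next lemma, in which neither $u$ nor the twist condition plays any role.

\begin{lemma}[Counting critical points]\label{L:count}
Let $v$ be locally semiconvex on $Y$, and $Y_+=\dom D^2v$. Set
$$
\Sigma:=\{(x,y)\in X\times Y_+\mid D_ys(x,y)=Dv(y)\}
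$$
and $\Sigma_y:=\{x\mid(x,y)\in\Sigma\}$. Every Borel function $h\ge0$ on $\Sigma$ satisfies
\begin{equation}\label{count}
\int_X\sum_{y:\,(x,y)\in\Sigma}h(x,y)\,dx
=\int_{Y_+}dy\int_{\Sigma_y}h\,\frac{|\det A|}{\sqrt{\det BB^T}}\,d\Hs^{m-n}(x).
\end{equation}
\end{lemma}

\begin{proof}
Fix a point of $\Sigma$. After permuting coordinates, write $x=(w,z)\in\R^n\times\R^{m-n}$ and $B=[B_1\ B_2]$, with the square block $B_1$ invertible at that point. (If $m=n$, omit $z$ and $B_2$.) By the inverse function theorem,
$$
(w,z,y)\longmapsto(D_ys(w,z,y),z,y)
$$
is a $C^1$ diffeomorphism from a neighbourhood $U$ of the point onto an open set $V$. Denote the first component of its inverse by $w=\xi(p,z,y)$. Countably many such $U$ cover $\Sigma$, and both sides of \eqref{count} are countably additive in $h$. We may therefore assume that $h$ vanishes outside $U$.

On the Borel set $E:=\{(y,z)\mid y\in Y_+,\ (Dv(y),z,y)\in V\}$ define
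$$
T(y,z):=(\xi(Dv(y),z,y),\,z).
$$
Then $(y,z)\mapsto(T(y,z),y)$ is a bijection from $E$ onto $\Sigma\cap U$. Implicit differentiation gives $B_1\,d\xi=dp-B_2\,dz-D^2_{yy}s\,dy$. So by \eqref{Alex} and the chain rule, $T$ is differentiable relative to $E$, with
$$
DT=\begin{pmatrix}B_1^{-1}A&-C\\0&I\end{pmatrix},\qquad C:=B_1^{-1}B_2 .
$$
By \eqref{area}, the left side of \eqref{count} equals
\begin{equation}\label{middle}
\int_E h(T(y,z),y)\,\frac{|\det A|}{|\det B_1|}\,dy\,dz .
\end{equation}
For fixed $y$, the map $T(y,\cdot)$ presents $\{x\in\Sigma_y\mid(x,y)\in U\}$ as a $C^1$ graph over an open set. Its surface element is
$$
d\Hs^{m-n}=\sqrt{\det(I+C^TC)}\,dz=\sqrt{\det(I+CC^T)}\,dz
=\frac{\sqrt{\det BB^T}}{|\det B_1|}\,dz .
$$
By Tonelli's theorem, the right side of \eqref{count} also equals \eqref{middle}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
{\em The map.} By \eqref{conj}, $u$ and $v$ are suprema of functions with uniformly bounded first and second derivatives. Hence they are Lipschitz and semiconvex, and Alexandrov's theorem applies. Also $\Delta$ is lower semicontinuous on $X\times\bar Y$, so each $\Delta(x,\cdot)$ attains its infimum, zero, on the compact set $\bar Y$. If $x\in\dom Du$ and $\Delta(x,y)=0$, then $D_xs(x,y)=Du(x)$ because $x$ minimizes $\Delta(\cdot,y)$. By the twist condition, \eqref{FOC} thus has exactly one solution, and
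\begin{equation}\label{unique}
\Delta(x,y)=0\iff y=F(x)\qquad(x\in\dom Du).
\end{equation}
Compactness and lower semicontinuity then give
\begin{equation}\label{stable}
x_k\to x\in\dom Du,\quad\Delta(x_k,y_k)\to0\quad\Longrightarrow\quad y_k\to F(x),
\end{equation}
so $F$ is continuous on its domain. Similarly, if $\Delta(x,y)=0$ with $y\in Y$, then $y$ minimizes $\Delta(x,\cdot)$. Thus $D_ys(x,y)$ is a subgradient of $v$ at $y$, and
\begin{equation}\label{contact}
\p_{\tilde s}v(y)\subset\{x\in\Sigma_y\mid A(x,y)\ge0\}\qquad(y\in Y_+).
\end{equation}
The assertions about $f_\pm$ and the sets carrying their images are immediate, since $X_+$ and $X_-$ partition $\dom Du$.

{\em The density.} Given Borel $\psi\ge0$ on $\bar Y$, take $h=f(x)\psi(y)1_{\{\Delta=0\}}$ in Lemma \ref{L:count}. By \eqref{unique} and \eqref{contact}, the sum in \eqref{count} is $f_+(x)\psi(F(x))$ for a.e.\ $x$, and the identity becomes
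$$
\int_X\psi(F(x))f_+(x)\,dx
=\int_{Y_+}\psi(y)\,dy\int_{\p_{\tilde s}v(y)}\frac{\det A}{\sqrt{\det BB^T}}\,f\,d\Hs^{m-n}.
$$
This proves the absolute continuity of $F_\#f_+$, together with \eqref{dens1}.

{\em The derivative.} Let $x\to x_0$ within $\dom Du$, and put $\delta x=x-x_0$ and $\delta y=F(x)-F(x_0)$, which also tends to zero. Matrices are evaluated at $(x_0,F(x_0))$. If $x_0\in\dom D^2u$, expanding \eqref{FOC} with the help of \eqref{Alex} gives
$$
B^T\delta y=(D^2u-D^2_{xx}s)\,\delta x+o(|\delta x|+|\delta y|).
$$
Since $B^T$ is injective, $|\delta y|=O(|\delta x|)$. Multiplying by $(BB^T)^{-1}B$ now shows $F$ to be differentiable at $x_0$.

If instead $x_0\in X_+\cap\dom DF$, apply \eqref{Alex} to the subgradient $D_ys(x,F(x))$ of $v$ at $F(x)$. This gives
$$
B\,\delta x=A\,\delta y+o(|\delta x|+|\delta y|).
$$
Along a set of density one at $x_0$ we have $\delta y=DF\,\delta x+o(|\delta x|)$, whence $B=A\,DF$. As $B$ has rank $n$, the matrix $A\ge0$ is invertible. So $DF=A^{-1}B$, which yields \eqref{Jac}.

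{\em The fibres.} Take $h$ to be the indicator of $\{\Delta=0,\ x\notin\dom D^2u\}$. The left side of \eqref{count} vanishes. So for a.e.\ $y\in Y_+$, we have $\det A=0$ at $\Hs^{m-n}$-a.e.\ point of $\p_{\tilde s}v(y)\setminus\dom D^2u$, a set containing $\p_{\tilde s}v(y)\setminus\dom DF$. The rest of $\p_{\tilde s}v(y)$ is $F^{-1}(y)\cap\dom DF$, by \eqref{unique}, and there the integrands of \eqref{dens1} and \eqref{dens2} agree by \eqref{Jac}.
\end{proof}

Only the first two steps of this proof are needed for the equivalence.

\begin{corollary}[The nonlocal equation characterizes optimality]\label{C:main}
Let $(u,v)$ be $s$-conjugate, and let $f$ and $g$ be Borel probability densities on $X$ and $Y$. The following are equivalent:

{\rm (i)} $v$ satisfies \eqref{PDE};\quad
{\rm (ii)} $F_\#f=g$;\quad
{\rm (iii)} $(u,v)$ minimizes \eqref{dual}.

\noindent
When they hold, $F$ is the $f$-a.e.\ unique maximizer of \eqref{Monge}.
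\end{corollary}

\begin{proof}
By \eqref{dens1}, statement (i) says $g_+=g$. If so, then $F_\#f\ge g$, and equality follows since both have unit mass. If (ii) holds, then $F_\#f$ gives no mass to $Y_-$, so $g_+=g$.

For any competitors $\tilde F$ in \eqref{Monge} and $(\tilde u,\tilde v)$ in \eqref{dual},
$$
\int_Xs(x,\tilde F(x))f\,dx\le\int_X[\tilde u(x)+\tilde v(\tilde F(x))]f\,dx=\int_X\tilde uf\,dx+\int_Y\tilde vg\,dy .
$$
Under (ii), the triple $(F,u,v)$ gives equality by \eqref{unique}. This proves (iii) and the optimality of $F$. Any other maximizer has $\Delta(x,\tilde F(x))=0$ for $f$-a.e.\ $x$, and so agrees with $F$.

Finally, assume (iii). For $\psi\in C(\bar Y)$ and $t\in\R$, set $u_t:=(v+t\psi)^s$, so that $(u_t,v+t\psi)$ competes in \eqref{dual}. Given $x\in\dom Du$, let $y_t$ attain the supremum defining $u_t(x)$. Comparing with the choice $y=F(x)$ gives
$$
-t\psi(F(x))\ \le\ u_t(x)-u(x)\ =\ -t\psi(y_t)-\Delta(x,y_t)\ \le\ -t\psi(y_t).
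$$
Hence $\Delta(x,y_t)\le2|t|\,\|\psi\|_\infty$, and $y_t\to F(x)$ as $t\to0$ by \eqref{stable}. Thus $(u_t-u)/t\to-\psi\circ F$ boundedly a.e. The function $t\mapsto\int u_tf+\int(v+t\psi)g$ is least at $t=0$, so its derivative $\int\psi g-\int(\psi\circ F)f$ there vanishes. This is (ii).
\end{proof}

\begin{remark}[Global bounds and boundary points]\label{R:global}\rm
Suppose $s$ is the restriction of a function with finite $C^2$ norm on $\R^m\times\R^n$. Then \eqref{conj} extends $u$ and $v$ to Lipschitz, semiconvex functions on the whole space, which is the form of these bounds stated in \cite{MP}. One may then also admit to $Y_+$ the points of $\p Y$ at which the extended $v$ has a second-order expansion, so that $Y_+$ has full measure in $\bar Y$. The proofs are unchanged, since $\Delta\ge0$ on $X\times\R^n$. Some such hypothesis is needed for global bounds: with $X=(-1,0)\cup(0,1)$, $Y=(-1,1)$, $s=xy+\mathop{\rm sgn}x$ and $v=0$, the function $u=|x|+\mathop{\rm sgn}x$ has a jump.
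\end{remark}

The next example shows why it is $\det A$, and not the size of $\p_{\tilde s}v(y)\setminus F^{-1}(y)$, which reconciles \eqref{dens1} with \eqref{dens2}.

\begin{example}[Square to interval]\rm
Take $X=(-1,1)^2$, $Y=(-1,1)$ and $s=x_1y$. The pair $u=|x_1|$, $v=0$ is $s$-conjugate, with $F=\mathop{\rm sgn}x_1$. For every $y\in Y$ the fibre $F^{-1}(y)$ is empty, while $\p_{\tilde s}v(y)=\{0\}\times(-1,1)$ has length two; on it $A=0$. All the mass goes to $\p Y$, so points where $v$ has only a one-sided expansion must be assigned to $Y_-$.
\end{example}

\section{Local equations from the nonlocal one}
\label{S:local}

For $y\in Y_+$ put $X_1(y):=\Sigma_y$ and $X_2(y):=\{x\in\Sigma_y\mid A(x,y)\ge0\}$. Let $G_i(y)$ denote the integral in \eqref{PDE} taken over $X_i(y)$. It depends on $v$ only through $Dv(y)$ and $D^2v(y)$, so the equation $G_i=g$ is local. The two parts of the next statement are Corollary 3 and Theorem 4 of \cite{MP}.

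\begin{corollary}[When the equation localizes]
Let $(u,v)$ be $s$-conjugate.

{\rm (a)} If $F_\#f$ gives no mass to $Y_-$ and $G_2=g$ a.e., then $(u,v)$ minimizes \eqref{dual}.

{\rm (b)} Let $i\in\{1,2\}$. If $(u,v)\in C^2(X)\times C^2(Y)$ minimizes \eqref{dual} and $X_i(y)$ is connected for $g$-a.e.\ $y$, then $G_i=g$ holds $g$-a.e.
\end{corollary}

\begin{proof}
(a) By \eqref{contact}, $g_+\le G_2=g$. Both have unit mass, so \eqref{PDE} holds and Corollary \ref{C:main} applies.

(b) By \eqref{PDE}, for $g$-a.e.\ $y$ the closed subset $\p_{\tilde s}v(y)$ of $X_i(y)$ is non-empty. It suffices to show that it is also relatively open. Let $x_0$ be one of its points. The map $F$ is now differentiable everywhere, so $A(x_0,y)>0$ by Theorem \ref{T:main}. Hence there is a ball $W\subset Y$ about $y$ such that, for all $x$ near $x_0$, the function $v-s(x,\cdot)$ is strictly convex on $W$ and $F(x)\in W$. If such an $x$ lies in $\Sigma_y$, then $y$ and $F(x)$ are both critical points of this function. They therefore coincide, and $x\in\p_{\tilde s}v(y)$.
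\end{proof}

\end{document}
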